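\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bD}{\mathbf D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\flux}{\mathfrak f}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the mean-field limit for a Lorentz gas]
{A short proof of the mean-field limit for the Gaussian-thermostatted Lorentz gas}
\author{Claude}
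\date{Autonomous unpublished manuscript}

\begin{abstract}
Castorrini recently derived a Vlasov equation with specular reflection from a system of particles
in a dispersing billiard, driven by a constant field and coupled by a Gaussian thermostat. We give a
short, self-contained proof of his theorems. The main step, uniqueness for the limit equation, follows
from two facts: the distance between two fast trajectories with the same itinerary is almost a convex
function of time, and a Lipschitz map increases volume by a bounded factor. The argument does not
linearise the billiard flow and does not separate grazing collisions from the others. It treats bounded
velocities and exponential tails at once, and it removes the finite horizon assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A mean-field limit replaces a large system of weakly coupled particles by a nonlinear transport
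equation for the law of one of them. When the forces are smooth, the limit is justified by a Lipschitz
estimate on the characteristics, as in the works of Braun--Hepp \cite{BH} and Dobrushin \cite{Dob}.
For particles moving among hard obstacles there is no such pointwise estimate, because a nearly grazing
collision amplifies small perturbations by an arbitrarily large factor \cite{CM}.

We consider point particles in a Sinai billiard, accelerated by a constant field $E_0$ and subject to a
common friction which keeps their total kinetic energy fixed. Bonetto, Daems, Lebowitz and Ricci
\cite{BDLR} studied this system numerically and proposed a Vlasov equation for its large $N$ behaviour.
For a variant with random collisions, propagation of chaos was proved in \cite{BCELM}. The deterministic
problem was treated by Castorrini \cite{Cas}, whose results fall into three parts.
\begin{itemize}
\item[--] \emph{Particle system} (Theorem~\ref{thm:micro}). Almost every configuration has a unique
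evolution, whose empirical measure solves the kinetic equation weakly.
\item[--] \emph{Kinetic equation} (Theorem~\ref{thm:macro}). Absolutely continuous data give rise to
absolutely continuous weak solutions. These are unique if the initial density has an exponential tail and
the speeds stay above a threshold set by the field and the curvature.
\item[--] \emph{Mean-field limit} (Theorem~\ref{thm:mfl}). The empirical measures converge to weak
solutions along subsequences, and along the full sequence in the case of uniqueness.
\end{itemize}

Most of the work in \cite{Cas} goes into uniqueness, which is proved by two separate arguments. For bounded
speeds, the singularity of one collision is integrated against the flux through the boundary. For
unbounded speeds the table is assumed to have finite horizon. The flow is then linearised, and the product
of the singularities of many collisions is integrated along wave fronts. This requires invariant cones, a
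count of the tangencies that cut a front, and an analysis of the parameters at which the flow is not
differentiable.

We replace both arguments by the following one. After a change of time the particles obey $x''=E(s)$
between collisions, and we must show that the final position depends on the force $E$ in a Lipschitz way,
on average over the initial velocity. Fix the starting point and an itinerary. Convexity of the obstacles
makes the distance between two trajectories almost convex in time, so that \emph{the initial velocity is a
Lipschitz function of the final position and of the force}. In this direction grazing collisions cost
nothing. Now join two forces at distance $\eps$ by a segment. The integral to be estimated is the volume
of the region between two graphs, and this region is covered by Lipschitz images of a cylinder of height
$O(\eps)$, one image for each itinerary. At speed $V$ and in time $h$ there are $O(e^{CVh})$ itineraries,
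which an exponential tail absorbs when $h$ is small.

Several ingredients come from earlier work. From \cite{Cas} we take the description of a solution by the
primitive of the friction, the rescaled velocity, and the identity between that primitive and the mean
displacement. The plan of interpolating between two solutions on a short window and summing over speed
shells is also from there. Sections~\ref{sec:flow}--\ref{sec:mf} follow the route of \cite{Cas} with two
shortcuts: one proposition constructs both the one-particle and the $N$-particle flow, and existence is
read off from the particle limit. Without a force, convexity of the distance goes back to Burago, Ferleger
and Kononenko \cite{BFK1,BFK2}, who unfold trajectories into geodesics of a nonpositively curved space and
use this to bound collision numbers and entropy. That the endpoints and the itinerary determine a ray is
used, for two obstacles, by Lafontaine and Laurent \cite[Section~8]{LL}. Lemma~\ref{lem:itinerary} is a
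quantitative form of these facts in the presence of a force. Reparametrising a graph to make it Lipschitz
is a familiar device for monotone maps \cite{AA}. None of these results is assumed below.

\medskip\noindent\textbf{Structure of the paper.}
Sections~\ref{sec:model} and~\ref{sec:results} describe the model and state the theorems.
Section~\ref{sec:flow} constructs the flows, Section~\ref{sec:lagr} relates weak solutions to them, and
Section~\ref{sec:mf} proves existence and convergence along subsequences. The new argument is in
Section~\ref{sec:fast}; its first three subsections can be read independently of
Sections~\ref{sec:results}--\ref{sec:mf}.

\section{The model}\label{sec:model}

\subsection{Microscopic dynamics}
The table $\bD$ is obtained from $\bT^2=\bR^2/\mathbb Z^2$ by removing finitely many open, strictly convex
obstacles, with disjoint closures and $\cC^3$ boundaries of positive curvature. Their lifts to the plane
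are also called obstacles, and $\widetilde\bD\subset\bR^2$ is the lift of $\bD$. We write $\kappa>0$ for the
least curvature of the boundary and $\ell>0$ for the least distance between two obstacles in the plane. At a
boundary point $y$, let $n(y)$ be the unit normal directed away from the obstacle, and let
$\cR_yv:=v-2\langle v,n(y)\rangle n(y)$. States of one particle are denoted $z=(x,v)\in\Omega:=\bD\times\bR^2$.

Fix $E_0\in\bR^2\setminus\{0\}$. Away from the boundary, $N$ particles move according to
\begin{equation}\label{eq:particles}
\dot x_i=v_i,\qquad \dot v_i=E_0-\Bigl(\frac1N\sum_{k=1}^N\langle E_0,v_k\rangle\Bigr)v_i,
\qquad\text{on the shell}\quad \frac1N\sum_{i=1}^N|v_i|^2=1 .
\end{equation}
When $x_i\in\partial\bD$, the velocity $v_i$ is replaced by $\cR_{x_i}v_i$. Such an event is a
\emph{contact}; it is \emph{transversal} if $\langle v_i,n(x_i)\rangle\neq0$. The shell is invariant, and we
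take velocities to be right-continuous. The empirical measure is
$\delta_{N,t}:=\frac1N\sum_i\delta_{(x_i(t),v_i(t))}$.

\subsection{The kinetic equation}
For a probability measure $\mu$ on $\Omega$ put
\[
j(\mu):=\int\langle E_0,v\rangle\,d\mu,\qquad u(\mu):=\int|v|^2\,d\mu,
\]
so that $|j|\le|E_0|u^{1/2}$. The limit equation is
\begin{equation}\label{eq:vlasov}
\partial_t\mu_t+\operatorname{div}_x(v\,\mu_t)+\operatorname{div}_v\bigl((E_0-a(t)v)\,\mu_t\bigr)=0,
\qquad a(t)=\frac{j(\mu_t)}{u(\mu_t)},
\end{equation}
with specular reflection at $\partial\bD$. Given the friction $a$, we set
\[
L_a\varphi:=\partial_t\varphi+\langle v,\nabla_x\varphi\rangle+\langle E_0-a(t)v,\nabla_v\varphi\rangle .
\]

\section{Definitions and results}\label{sec:results}

Fix $T>0$. Narrow convergence, that is, convergence against bounded continuous functions, is written
$\rightharpoonup$. A function is \emph{symmetric} if it takes the same value at $(x,v)$ and at $(x,\cR_xv)$
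whenever $x\in\partial\bD$. We use the notion of solution of \cite{Cas}.

\begin{defn}[Weak solution]\label{def:weak}
Probability measures $\{\mu_t\}_{t\in[0,T]}$ on $\Omega$ form a \emph{weak solution} of \eqref{eq:vlasov} if
\begin{enumerate}
\item[(i)] $t\mapsto\int\varphi\,d\mu_t$ is Borel for all $\varphi\in\cC_b(\Omega)$, and continuous for symmetric
$\varphi\in\cC_b(\Omega)$;
\item[(ii)] $u(\mu_t)$ is bounded above and bounded away from zero;
\item[(iii)] $\int_0^T\!\int L_a\varphi\,d\mu_t\,dt+\int\varphi(0,\cdot)\,d\mu_0=0$ for all symmetric
$\varphi\in\cC^1_c([0,T)\times\Omega)$, where $a(t)=j(\mu_t)/u(\mu_t)$.
\end{enumerate}
The class $\cW_T(\mu_0)$ consists of the weak solutions starting from $\mu_0$ which are absolutely
continuous at every time.
\end{defn}

A configuration in $\mathring\Omega^N$ lying on the shell is \emph{admissible} if its motion exists on $[0,T]$
and has finitely many contacts, all transversal.

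\begin{thm}[Particle system]\label{thm:micro}
For each $N\ge1$, almost every configuration, with respect to the surface measure of the shell, is
admissible and never has two particles on $\partial\bD$ at the same time in $[0,T]$. The motion of an
admissible configuration is unique, and its empirical measures form a weak solution.
\end{thm}

\begin{thm}[Kinetic equation]\label{thm:macro}
Let $\mu_0=f_0\,dz$ be a probability measure with $u(\mu_0)=1$.
\begin{enumerate}
\item[(1)] $\cW_T(\mu_0)$ contains a narrowly continuous solution with $u(\mu_t)=1$ for all $t$.
\item[(2)] Suppose that $f_0\le C_0e^{-\alpha|v|}$ for some $C_0,\alpha>0$, that $f_0$ is supported in
$\{|v|\ge c_0\}$, and that
\begin{equation}\label{eq:fast}
c_1:=(c_0+1)e^{-|E_0|T}-1>\sqrt{|E_0|/\kappa}\,.
\end{equation}
Then $\cW_T(\mu_0)$ has exactly one element.
\end{enumerate}
\end{thm}

\begin{thm}[Mean-field limit]\label{thm:mfl}
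Let $\mu_0=f_0\,dz$ be a probability measure with $u(\mu_0)=1$, and take admissible configurations such that
$\delta_{N,0}\rightharpoonup\mu_0$. Every subsequence has a further subsequence along which
$\delta_{N,t}\rightharpoonup\mu_t$ for all $t\in[0,T]$, for some $\{\mu_t\}\in\cW_T(\mu_0)$. Under the hypotheses of
Theorem~\ref{thm:macro}{\rm(2)}, the whole sequence converges at every $t\in[0,T]$ to the unique element of
$\cW_T(\mu_0)$.
\end{thm}

\begin{oss}
These statements contain \cite[Theorems 3.4--3.6]{Cas}. There uniqueness is proved for
$c_1>\sqrt{2|E_0|/\kappa}$ in two cases: $f_0$ is bounded with compact support, or $f_0\le C_0e^{-\alpha|v|}$ and
the horizon is finite. Both are covered by Theorem~\ref{thm:macro}(2).
\end{oss}

\section{The billiard flow for a given history}\label{sec:flow}

\subsection{Histories}
A \emph{history} is an $|E_0|$-Lipschitz function $A$ on $[0,T]$ with $A(0)=0$; we extend it by constants to
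$\bR$. It drives a single particle through
\begin{equation}\label{eq:one}
\dot x=v,\qquad\dot v=E_0-\dot A(t)\,v,
\end{equation}
with specular reflection. We write $\Phi^t_A(z)$ for the state at time $t$ of the trajectory starting from $z$,
whenever it is defined. Reflections preserve the speed, and $\bigl|\frac d{dt}|v|\bigr|\le|E_0|(1+|v|)$. Hence
\begin{equation}\label{eq:speed}
e^{-|E_0|t}\le\frac{1+|v(t)|}{1+|v(0)|}\le e^{|E_0|t}.
\end{equation}

\subsection{Regular points}
To treat \eqref{eq:one} and \eqref{eq:particles} together, put $\cE:=(E_0,\dots,E_0)\in\bR^{2N}$ and consider
\begin{equation}\label{eq:xw}
\dot x=w/\theta,\qquad\dot w=\theta\,\cE,\qquad x\in\bD^N,
\end{equation}
with $w_i$ reflected when $x_i\in\partial\bD$, in the following two cases:
\begin{enumerate}
\item[(a)] $N=1$, $w\in\bR^2$, $\theta=e^{A(t)}$, with the measure $dm=dx\,dw$;
\item[(b)] $w\in\bR^{2N}\setminus\{0\}$, $\theta=|w|/\sqrt N$, with the measure $dm=|w|^{-1}dx\,dw$.
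\end{enumerate}
The velocity $v=w/\theta$ satisfies $\dot v=\cE-(\dot\theta/\theta)v$. In case (a) this is \eqref{eq:one}. In case
(b) we have $|v|^2=N$ and $\dot\theta/\theta=\langle\cE,v\rangle/N$, so it is \eqref{eq:particles}. In both cases
$|\dot\theta|\le|E_0|\theta$, so trajectories from a compact set stay in a compact set for bounded times.
Moreover, the vector field \eqref{eq:xw} multiplied by the density of $m$ is divergence free.

A contact is \emph{ordinary} if it is transversal and only one particle is on the boundary. For $t\in[0,T]$,
let $\Reg^t$ (or $\Reg^t_A$ in case (a)) be the set of initial states whose motion on $[0,t]$ has finitely many
contacts, all ordinary, and none at time $0$ or $t$. Let $\Psi^t$ be the time-$t$ map of \eqref{eq:xw} on
$\Reg^t$. The next proof is the classical flux argument for billiards (compare \cite{CM}), carried out in
space-time.

\begin{prop}[Almost every point is regular]\label{prop:flow}
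The set $\Reg^t$ is open and has full measure, and $\Psi^t$ is an injective local $\cC^1$ diffeomorphism
preserving $m$. In case {\rm(a)}, if histories $A_k$ converge uniformly to $A$ and $z_k\to z\in\Reg^t_A$, then
$z_k\in\Reg^t_{A_k}$ for large $k$ and $\Phi^t_{A_k}(z_k)\to\Phi^t_A(z)$.
\end{prop}

\begin{proof}
\emph{Step 1: flux.} Ignoring the obstacles, \eqref{eq:xw} defines a $\cC^1$ flow $\phi^r$ on the space of
points $(t,x,w)$, which preserves $dt\,dm$. We call it the free flow, and its orbits flights. On a $\cC^1$
hypersurface $S$ transversal to it, let $\flux_S$ be the flux: the area measure multiplied by the density of
$m$ and by the absolute value of the normal component of the vector field. The map
$(r,p)\mapsto\phi^r(p)$ on $\bR\times S$ is a local diffeomorphism which pulls $dt\,dm$ back to $dr\,d\flux_S$.

If a flight joins two such hypersurfaces $S,S'$, the implicit function theorem gives a local $\cC^1$
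diffeomorphism $P(p)=\phi^{\tau(p)}(p)$ from $S$ to $S'$, which we call a transfer. The two parametrisations
above differ by $(r,p)\mapsto(r-\tau(p),P(p))$, so $P$ preserves flux. On a time slice the flux is $m$. On a
wall $\{x_i\in\partial\bD\}$ it is preserved by the reflection, which is orthogonal in $w$ and does not change
$|\langle w_i,n(x_i)\rangle|$.

\emph{Step 2: persistence.} Take a trajectory with finitely many contacts, all ordinary. Near each contact,
the signed distance of the colliding particle to the boundary has nonzero time derivative along both the
incoming and the outgoing flight. Away from the contacts, all particles keep a positive distance from the
boundary. These properties survive perturbations of the flights that are small in $\cC^1$. In case (a) the
flights depend continuously in this sense on $A$ in the uniform norm, because \eqref{eq:xw} does not contain
$\dot A$. By induction on the contacts, nearby initial states and nearby histories produce the same sequence
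of ordinary contacts, at nearby times and states. This proves openness and the last assertion. It also shows
that $\Psi^t$ is locally a fixed composition of transfers and reflections, hence a local diffeomorphism
preserving $m$. It is injective because the motion can be run backwards in only one way.

\emph{Step 3: infinitely many contacts.} Let $U_k$ be the open set of interior initial states whose first $k$
contacts are ordinary and occur before time $t$. Let $C_k$ send a point of $U_k$ to the time and incoming
state of its $k$-th contact. As in Step~2, $C_k$ locally carries $m$ to the flux on the walls. Running backwards
from a contact recovers both the initial state and $k$, so the maps $C_k$ are injective with disjoint images.
If $B$ is compact, all the sets $C_k(U_k\cap B)$ lie in one compact part of the walls, which has finite flux.
Thus $\sum_km(U_k\cap B)<\infty$, and $\bigcap_kU_k$ is null.

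\emph{Step 4: bad contacts.} Any other interior state outside $\Reg^t$ reaches, after finitely many ordinary
contacts, a contact which is tangential, or involves two particles, or occurs at time $t$. Such contacts lie in
finitely many $\cC^1$ submanifolds of codimension two in space-time. The union $Z$ of the flights through them
is therefore null. Since $Z$ is invariant under $\phi^r$, Step~1 gives $\flux_S(Z\cap S)=0$ for every transversal
$S$. For the states under consideration, either the initial point or the outgoing point at the $k$-th contact,
for some $k$, belongs to $Z$. As $C_k$ and the reflection preserve flux, these states form a null set.
\end{proof}

In case (a) we have $v=e^{-A(t)}w$, so $\Phi^t_A$ has Jacobian $e^{-2A(t)}$. Consequently
\begin{equation}\label{eq:density}
(\Phi^t_A)_\#(f_0\,dz)=f_t\,dz,\qquad f_t\circ\Phi^t_A=e^{2A(t)}f_0\ \text{ on }\Reg^t_A,
\qquad f_t=0\ \text{ off }\Phi^t_A(\Reg^t_A).
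\end{equation}

\section{Lagrangian solutions}\label{sec:lagr}

\begin{defn}[Lagrangian solution]
Let $u(\mu_0)=1$. Let $A$ be a history for which $\mu_0$-almost every trajectory is defined on $[0,T]$, with
finitely many contacts, all transversal. The family $\mu_t=(\Phi^t_A)_\#\mu_0$ is a \emph{Lagrangian solution}
with history $A$ if
\begin{equation}\label{eq:fixed}
A(t)=\int_0^tj(\mu_s)\,ds\qquad\text{for all }t\in[0,T].
\end{equation}
\end{defn}

\begin{lem}\label{lem:lagr-weak}
A Lagrangian solution is a weak solution, and $u(\mu_t)=1$ for all $t$. If $\mu_0$ is absolutely continuous, the
solution is narrowly continuous and belongs to $\cW_T(\mu_0)$.
\end{lem}

\begin{proof}
Along a trajectory, $|v|^2$ is Lipschitz with derivative $2\langle E_0,v\rangle-2\dot A|v|^2$. By \eqref{eq:speed}
we may integrate against $\mu_0$, and \eqref{eq:fixed} gives $\dot u=2j(1-u)$. Hence $u\equiv1$ and $a=\dot A$ almost
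everywhere. For $\varphi\in\cC_b(\Omega)$, the function $t\mapsto\varphi(\Phi^t_Az)$ is right-continuous, and it is
continuous if $\varphi$ is symmetric; dominated convergence gives (i). For a test function as in (iii),
$t\mapsto\varphi(t,\Phi^t_Az)$ is Lipschitz with derivative $L_a\varphi$, and integrating against $dt\,d\mu_0$ gives
(iii). If $\mu_0$ is absolutely continuous, then at any given time almost no trajectory has a contact, by
Proposition~\ref{prop:flow}. This yields narrow continuity, and \eqref{eq:density} yields absolute continuity.
\end{proof}

\begin{prop}\label{prop:weak-lagr}
If $u(\mu_0)=1$, every element of $\cW_T(\mu_0)$ is a Lagrangian solution.
\end{prop}

\begin{proof}
\emph{Step 1: the history.} By (i) and (ii), the friction $a$ is bounded and Borel. Let
$\varphi\in\cC^1_c([0,T]\times\Omega)$ be symmetric. Testing (iii) with $\zeta(t)\varphi$, where $\zeta\in\cC^1_c([0,T))$,
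and using the continuity in (i), we get
\begin{equation}\label{eq:balance}
\int\varphi(t,\cdot)\,d\mu_t-\int\varphi(0,\cdot)\,d\mu_0=\int_0^t\!\!\int L_a\varphi\,d\mu_s\,ds
\qquad\text{for all }t\in[0,T].
\end{equation}
Take $\varphi=|v|^2\chi(|v|^2/R^2)$, with $\chi$ a smooth cut-off equal to $1$ near $0$. Since
$|\nabla_v\varphi|\le C|v|$ uniformly in $R$, letting $R\to\infty$ gives $u(\mu_t)-1=\int_0^t2(j-au)\,ds=0$. Thus
$a=j$ and $|a|\le|E_0|$.

Functions with compact support in $\mathring\Omega$ are symmetric, and $\mu_t(\mathring\Omega)=1$ for every $t$. So (i)
implies that $\mu_t$ is narrowly continuous. The second moments being bounded, $j(\mu_t)$ is continuous. Therefore
$A(t):=\int_0^tj(\mu_s)\,ds$ is a history of class $\cC^1$ on $[0,T]$.

\emph{Step 2: transported test functions.} Let $\Theta\in\cC^1_c(\Reg^T_A)$. Let $K\subset[0,T]\times\Omega$ be the set
of points visited by the trajectories from $\operatorname{supp}\Theta$, including both the incoming and the outgoing
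state at each contact. By Step~2 of Proposition~\ref{prop:flow}, $K$ is compact.

Each $p\in K$ has a neighbourhood in $[0,T]\times\Omega$ from which the motion can be run back to time $0$ through
transversal contacts. Indeed, if $p$ is interior or incoming, nearby points flow back inside the table to the
preceding contact, or to time $0$. If $p$ is outgoing, they flow back in a short nonnegative time to outgoing
states near $p$, where we reflect and continue as before. The resulting initial state $z_0$ is obtained by
projecting along the free flow onto a transversal hypersurface, and then applying reflections and transfers.
Since $A\in\cC^1$, it is a $\cC^1$ function of $(t,x,v)$ up to the boundary.

Put $\varphi:=\Theta(z_0)$ on these neighbourhoods and $\varphi:=0$ elsewhere. The backward motion is unique, so
$\varphi$ is well defined and vanishes off $K$. Hence $\varphi\in\cC^1_c([0,T]\times\Omega)$. By construction it is
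symmetric and constant along flights in the table, so $L_a\varphi=0$. Now \eqref{eq:balance} gives
$\int\varphi(t,\cdot)\,d\mu_t=\int\Theta\,d\mu_0$.

\emph{Step 3: conclusion.} Fix $t$ and $0\le\psi\in\cC^1_c(\Omega)$. Choose $\Theta=\chi\cdot(\psi\circ\Phi^t_A)$, where
$\chi\in\cC^1_c(\Reg^t_A\cap\Reg^T_A)$ and $0\le\chi\le1$. Then $\varphi(t,\cdot)\le\psi$, so
\[
\int\psi\,d\mu_t\ge\int\chi\cdot(\psi\circ\Phi^t_A)\,d\mu_0 .
\]
Letting $\chi$ increase to $1$ on the open set $\Reg^t_A\cap\Reg^T_A$, which has full measure, we obtain
$\mu_t\ge(\Phi^t_A)_\#\mu_0$. Both measures have mass one, so they are equal.
\end{proof}

\section{The particle system and the mean-field limit}\label{sec:mf}

\begin{proof}[Proof of Theorem~\ref{thm:micro}]
In case (b), multiplying $w$ by a positive constant does not affect $(x,v)$. So $\Reg^T$ is a cone in $w$. It has
full measure by Proposition~\ref{prop:flow}, and by polar coordinates so does its trace on the shell. Uniqueness
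of the motion follows by induction on the contacts from uniqueness for \eqref{eq:particles}. For an admissible
configuration,
\begin{equation}\label{eq:AN}
A_N(t):=\int_0^tj(\delta_{N,s})\,ds
\end{equation}
is a history, and each particle obeys \eqref{eq:one} with $A=A_N$. Thus $\{\delta_{N,t}\}$ is a Lagrangian solution,
and Lemma~\ref{lem:lagr-weak} applies.
\end{proof}

We shall use the extended continuous mapping theorem \cite[Theorem~5.5]{Bil}. It says that if
$\nu_N\rightharpoonup\nu$ on $\Omega$, and $H_N,H:\Omega\to\Omega$ are Borel maps such that, for $\nu$-almost every $z$,
$H_N(z_N)\to H(z)$ whenever $z_N\to z$, then $(H_N)_\#\nu_N\rightharpoonup H_\#\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:mfl}]
By the Ascoli--Arzel\`a theorem, every subsequence has a further subsequence along which $A_N$ converges
uniformly to a history $A$. For each $t$, Proposition~\ref{prop:flow} allows us to apply the theorem just quoted to
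$\Phi^t_{A_N}$ and $\Phi^t_A$, extended by the identity where they are undefined. It gives
\[
\delta_{N,t}\rightharpoonup\mu_t:=(\Phi^t_A)_\#\mu_0\qquad\text{for all }t\in[0,T].
\]
Since $u(\delta_{N,t})=1$, we also have $j(\delta_{N,t})\to j(\mu_t)$, and dominated convergence in \eqref{eq:AN} yields
\eqref{eq:fixed}. So $\{\mu_t\}$ is a Lagrangian solution, and it lies in $\cW_T(\mu_0)$ by
Lemma~\ref{lem:lagr-weak}. The last assertion follows from Theorem~\ref{thm:macro}(2), proved in the next section,
because all subsequential limits then coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:macro}{\rm(1)}]
By the law of large numbers there are points $z_1,z_2,\ldots\in\mathring\Omega$ whose empirical measures converge
narrowly to $\mu_0$ and whose mean squared speeds tend to $1$. Multiply the first $N$ velocities by a common
factor, tending to $1$, so as to land on the shell. By Theorem~\ref{thm:micro}, a further displacement of size at
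most $1/N$ makes the configuration admissible. Then $\delta_{N,0}\rightharpoonup\mu_0$, and the preceding proof
produces a Lagrangian solution. It has the required properties by Lemma~\ref{lem:lagr-weak}.
\end{proof}

\section{Uniqueness in the fast regime}\label{sec:fast}

We first study, in the plane, a billiard with a prescribed force. Fix $F>0$ and $c>\sqrt{F/\kappa}$, and define
$\eta\in(0,\frac12)$ by $\sqrt{F/\kappa}=(1-2\eta)c$. Let $h>0$ be so small that
\begin{equation}\label{eq:h}
\frac{12Fh}{\eta^2}\Bigl(\frac1c+\frac{15h}{\ell}\Bigr)\le1 .
\end{equation}
Fix also a point $q$ in the interior of $\widetilde\bD$ and a number $V\ge c$, and set
\[
\beta:=\frac{3F}{\eta^2V},\qquad M:=\Bigl\lceil\frac{15Vh}{\ell}\Bigr\rceil .
\]
Condition \eqref{eq:h}, which does not involve $q$ or $V$, implies
\begin{equation}\label{eq:small}
2Fh\le\eta V,\qquad 4M\beta h\le1 .
\end{equation}

A \emph{force} is a continuous function $E:[0,h]\to\bR^2$ with $|E|\le F$. A \emph{flight} is now a solution of
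$x''=E(s)$ on the whole of $[0,h]$, regardless of the obstacles. A \emph{trajectory} is a path
$x:[0,h]\to\widetilde\bD$ with $x(0)=q$ and $V\le|x'(0)|\le2V$, which has finitely many contacts, is reflected at each
of them, and follows flights in between. Tangential contacts are allowed; the reflection is then the identity.
The speed of a trajectory always lies between $V-Fh$ and $2V+Fh\le3V$.

\subsection{One reflection}
For an obstacle $Q$ we have
\begin{equation}\label{eq:disc}
\langle y-y',n(y)\rangle\ge\frac\kappa2|y-y'|^2\qquad\text{for }y\in\partial Q,\ y'\in\overline Q .
\end{equation}
This says that $Q$ lies in the disc of radius $1/\kappa$ centred at $y-n(y)/\kappa$, which is Blaschke's rolling
theorem. To check it, take this centre as the origin and measure angles from $n(y)$. The support function $p$ of
$Q$ satisfies $p(0)=1/\kappa$, $p'(0)=0$ and $p+p''\le1/\kappa$. Hence, for $|\vartheta|\le\pi$,
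\[
p(\vartheta)=\frac{\cos\vartheta}\kappa+\int_0^\vartheta\sin(\vartheta-r)\,(p+p'')(r)\,dr\le\frac1\kappa .
\]

Without a force, a reflection takes the particle further from every point of the obstacle than it would have
been had it continued straight on. Part (b) below bounds the error caused by the force.

\begin{lem}\label{lem:reflection}
Let $x^-,x^+$ be the incoming and outgoing flights at a contact with $Q$, occurring at time $s$ with speed in
$[V-Fh,3V]$. Let $y'\in\overline Q$, $r\in[0,h]$ and $\tau:=r-s\ne0$.
\begin{enumerate}
\item[(a)] If $\tau>0$, then $x^+(r)\ne y'$.
\item[(b)] With $D^\pm:=|x^\pm(r)-y'|$, we have
$\operatorname{sgn}(\tau)\,(D^+-D^-)\ge-\beta|\tau|\min(D^+,D^-)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y$ be the contact point, $n=n(y)$, and $w^\pm$ the velocities at the contact. Then $|w^+|=|w^-|$ and
$w^+-w^-=2\nu n$, where $\nu=\langle w^+,n\rangle\in[0,3V]$. The two flights have the same acceleration, so
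\[
x^\pm(r)-y'=P+\tau w^\pm,\qquad P=y-y'+\gamma,\qquad|\gamma|\le\tfrac12F\tau^2 .
\]
Together with \eqref{eq:disc}, this gives
\begin{equation}\label{eq:squares}
(D^+)^2-(D^-)^2=4\tau\nu\langle P,n\rangle,\qquad
\langle P,n\rangle\ge\tfrac12\bigl(\kappa|y-y'|^2-F\tau^2\bigr).
\end{equation}
If $\langle P,n\rangle>0$, then (b) is immediate, and (a) holds because $\langle P+\tau w^+,n\rangle>0$ for $\tau>0$.

If $\langle P,n\rangle\le0$, then $|y-y'|\le\sqrt{F/\kappa}\,|\tau|\le(1-2\eta)V|\tau|$. By \eqref{eq:small},
\[
D^\pm\ge|\tau|\bigl(V-Fh-(1-2\eta)V-\tfrac12Fh\bigr)\ge\eta V|\tau| ,
\]
which proves (a). Dividing the identity in \eqref{eq:squares} by $D^++D^-\ge2\eta V|\tau|$, we find
\[
\operatorname{sgn}(\tau)\,(D^+-D^-)\ge-\frac{6VF|\tau|^3}{2\eta V|\tau|}=-\beta|\tau|\cdot\eta V|\tau|
\ge-\beta|\tau|\min(D^+,D^-).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:continuity}
For every force $E$ and every $w$ with $V\le|w|\le2V$ there is a unique trajectory with initial velocity $w$. Its
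consecutive contacts are with different obstacles. Its endpoint $X(w,E):=x(h)$ is continuous in $(w,E)$, with the
uniform norm on $E$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:reflection}(a), the flight leaving an obstacle does not meet it again. The next contact is
therefore with another obstacle and comes at least $\ell/(3V)$ later. This gives existence and uniqueness.

Let $(w_k,E_k)\to(w,E)$. From any subsequence we can extract one along which the number of contacts is constant
and the contact times converge, to distinct positive limits. By induction, the successive flights converge in
$\cC^1([0,h])$. The limit path lies in $\widetilde\bD$, consists of flights for $E$, and is reflected at the limit
times. At any other contact in $(0,h)$ it is differentiable, hence tangent to the boundary, and the reflection law
holds trivially. These extra contacts are finite in number by Lemma~\ref{lem:reflection}(a). So the limit is the
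trajectory of $(w,E)$.
\end{proof}

\subsection{Trajectories with the same itinerary}
Divide $(0,h]$ into $M$ half-open \emph{slots} of equal length, and tile the plane by half-open squares of side
$\ell/5$. In one slot a trajectory travels at most $3Vh/M\le\ell/5$, so it stays in the $3\times3$ block around the
square in which it began the slot. This block has diameter less than $\ell$ and meets the closure of at most one
obstacle. By Lemma~\ref{lem:continuity}, each slot contains at most one contact.

The \emph{itinerary} of a trajectory records, for each slot, whether it contains a contact and in which square
the particle lies at its end. There are at most $18$ choices per slot, so there are at most $18^M$ itineraries,
whatever the force. Trajectories with the same itinerary meet the same obstacles in the same slots.

\begin{lem}\label{lem:itinerary}
If the trajectories of $(w,E)$ and $(\tilde w,\tilde E)$ have the same itinerary, then
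\[
h\,|w-\tilde w|\le2\,|X(w,E)-X(\tilde w,\tilde E)|+h^2\|E-\tilde E\|_\infty .
\]
\end{lem}

\begin{proof}
Let $x_0,\dots,x_m$ and $\tilde x_0,\dots,\tilde x_m$ be the successive flights of the two trajectories, where
$m\le M$, and let $\eps:=\|E-\tilde E\|_\infty$. The function
\[
g_k(r):=|x_k(r)-\tilde x_k(r)|+\tfrac12\eps r^2
\]
is convex on $[0,h]$, being the supremum over unit vectors $e$ of the convex functions
$\langle e,x_k(r)-\tilde x_k(r)\rangle+\frac12\eps r^2$.

Let $a_k\le b_k$ be the times of the $k$-th contacts of the two trajectories, in increasing order, and put $b_0:=0$,
$a_{m+1}:=h$. The intervals $[a_k,b_k]$ lie in distinct slots. Define a continuous function $g\ge0$ by setting $g=g_k$
on $[b_k,a_{k+1}]$ and interpolating affinely on each $[a_k,b_k]$. Let $G:=\max g$. We claim that \emph{at each
junction $a_k$ or $b_k$ in $(0,h)$, the slope of $g$ drops by at most $\beta G$}.

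Write $a=a_k$, $b=b_k$, and let $y,\tilde y$ be the two contact points, which lie on the same obstacle. Suppose first
that $a<b$. By symmetry we may assume that $x$ collides at time $a$ and $\tilde x$ at time $b$, so that
$y=x_{k-1}(a)=x_k(a)$ and $\tilde y=\tilde x_{k-1}(b)=\tilde x_k(b)$. Apply Lemma~\ref{lem:reflection}(b) to $x$ with
$(r,y')=(b,\tilde y)$, and to $\tilde x$ with $(r,y')=(a,y)$. Since $g_k(b)=g(b)$ and $g_{k-1}(a)=g(a)$ are at most $G$,
we obtain
\[
g_k(b)\ge g_{k-1}(b)-\beta G\,(b-a),\qquad g_{k-1}(a)\ge g_k(a)-\beta G\,(b-a).
\]
The slope $\sigma=(g_k(b)-g_{k-1}(a))/(b-a)$ of $g$ on $[a,b]$ thus satisfies
\[
\frac{g_{k-1}(b)-g_{k-1}(a)}{b-a}-\beta G\ \le\ \sigma\ \le\ \frac{g_k(b)-g_k(a)}{b-a}+\beta G .
\]
By convexity the first quotient is at least $g'(a^-)$, and the second is at most $g'(b^+)$ when $b<h$. This is the
claim.

Suppose now that $a=b<h$; then the slope does not drop at all. If $y\ne\tilde y$, it jumps by
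$2\langle y-\tilde y,\nu n(y)-\tilde\nu n(\tilde y)\rangle/|y-\tilde y|$, where $\nu,\tilde\nu\ge0$ are the normal speeds,
and this is nonnegative by \eqref{eq:disc}. If $y=\tilde y$, the distance between the trajectories vanishes at $a$, so
its left derivative is at most $0$ and its right derivative at least $0$. The claim is proved.

The function $g$ is convex between junctions, and there are at most $2M$ of them. Both trajectories start at $q$, so
$g(0)=0$ and $g'(0^+)=|w-\tilde w|$. By the claim and \eqref{eq:small},
\[
g'\ge|w-\tilde w|-2M\beta G\ge|w-\tilde w|-\frac G{2h}\qquad\text{almost everywhere on }[0,h].
\]
Integrating from a maximum point of $g$ to $h$ gives $g(h)\ge G/2$. Integrating from $0$ to $h$ then gives
$h|w-\tilde w|\le g(h)+G/2\le2g(h)$, which is the assertion.
\end{proof}

\subsection{Comparison of two forces}

\begin{prop}\label{prop:comparison}
For any two forces $E^0,E^1$ and any unit vector $e$,
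\[
\int_{V\le|w|\le2V}\bigl|\langle e,X(w,E^1)-X(w,E^0)\rangle\bigr|\,dw
\le576\pi\cdot18^M\,V^2h^2\,\|E^1-E^0\|_\infty .
\]
\end{prop}

\begin{proof}
Let $\eps:=\|E^1-E^0\|_\infty$ and $E^\lambda:=(1-\lambda)E^0+\lambda E^1$. For $V\le|w|\le2V$ and $\lambda\in[0,1]$, define
two points of $\bR^3$ by
\[
\Gamma(w,\lambda):=\bigl(hw,\ \langle e,X(w,E^\lambda)\rangle\bigr),\qquad
\Pi(w,\lambda):=\bigl(X(w,E^\lambda),\ \eps h^2\lambda\bigr).
\]
By Lemma~\ref{lem:continuity} and the intermediate value theorem in $\lambda$, the range of $\Gamma$ contains the region
between the graphs $\Gamma(\cdot,0)$ and $\Gamma(\cdot,1)$. The volume of this region is $h^2I$, where $I$ is the integral
in the statement. The range of $\Pi$ lies in the cylinder $\overline B(q,3Vh)\times[0,\eps h^2]$, of volume
$9\pi V^2h^4\eps$.

If $(w,\lambda)$ and $(\tilde w,\tilde\lambda)$ give the same itinerary, Lemma~\ref{lem:itinerary} shows that
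\[
|\Gamma(w,\lambda)-\Gamma(\tilde w,\tilde\lambda)|
\le3\,|X(w,E^\lambda)-X(\tilde w,E^{\tilde\lambda})|+\eps h^2|\lambda-\tilde\lambda|
\le4\,|\Pi(w,\lambda)-\Pi(\tilde w,\tilde\lambda)| .
\]
So, for a fixed itinerary, $\Gamma$ is a $4$-Lipschitz function of $\Pi$, defined on a subset of the cylinder. Such a map
multiplies outer Lebesgue measure in $\bR^3$ by at most $4^3$. Summing over the itineraries,
\[
h^2I\le18^M\cdot4^3\cdot9\pi V^2h^4\eps .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:macro}(2)}
By Proposition~\ref{prop:weak-lagr}, two elements of $\cW_T(\mu_0)$ are Lagrangian solutions, and it suffices to show that
their histories $A_0,A_1$ coincide. Let $[0,t_0]$ be the largest initial interval on which they do, and suppose that
$t_0<T$. By \eqref{eq:speed} and \eqref{eq:density}, the common density $f$ at time $t_0$ satisfies
\[
f(x,v)\le C_1e^{-\alpha_1|v|}\,\mathbf 1_{\{|v|\ge c_1\}},\qquad
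\alpha_1:=\alpha e^{-|E_0|T},\quad C_1:=C_0e^{\alpha+2|E_0|T}.
\]
Equation \eqref{eq:one} involves only $\dot A$. We may therefore restart at time $t_0$, replacing $A_i$ by
$A_i(t_0+\cdot)-A_i(t_0)$ and $f_0$ by $f$. We shall reach a contradiction by showing that $A_0=A_1$ near $0$.

For the $i$-th solution, introduce the time $s=\int_0^te^{-A_i}$ and put $B_i(s):=A_i(t)$. By \eqref{eq:xw}, the motion
between contacts becomes
\[
x''=E^i(s):=e^{2B_i(s)}E_0,\qquad x'(0)=v,
\]
and the reflection law is unchanged. By \eqref{eq:fast} we can take $c=c_1$ and choose $F$ with $|E_0|<F<\kappa c_1^2$.
Since $B_i(0)=0$, for all small $h$ condition \eqref{eq:h} holds and $E^0,E^1$ are forces on $[0,h]$. Moreover,
\[
\|E^1-E^0\|_\infty\le2F\eps(h),\qquad\eps(h):=\max_{[0,h]}|B_1-B_0| .
\]
Write $X_q$ for the endpoint map with starting point $q$. The time integral of the velocity is the displacement, so
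\eqref{eq:fixed} reads
\[
B_i(h)=\iint\langle E_0,X_q(v,E^i)-q\rangle\,f(q,v)\,dv\,dq ,
\]
where $q$ ranges over a fundamental domain of $\widetilde\bD$, of area at most one. Subtract these two identities and apply
Proposition~\ref{prop:comparison} on each shell $V\le|v|\le2V$, with $V=c_1,2c_1,4c_1,\dots$. This gives
\[
|B_1(h)-B_0(h)|\le C\,h^2\eps(h)\sum_{V}V^2\,18^{15Vh/\ell}\,e^{-\alpha_1V},
\]
with $C$ independent of $h$. The sum is bounded uniformly for $h\le\alpha_1\ell/(30\log18)$. Hence
$|B_1(h)-B_0(h)|\le C'h^2\eps(h)$ for all small $h$. The right-hand side is nondecreasing in $h$, so
\[
\eps(h)\le C'h^2\eps(h),
\]
and $\eps(h)=0$ for small $h$. The original time is recovered as $t=\int_0^se^{B_i}$, so $A_0=A_1$ near $0$. \qed

\section{Open problems}

The lower bound on the speeds has not been removed. It enters through the second case in the proof of
Lemma~\ref{lem:reflection}, and through the bound on $M\beta$ in \eqref{eq:small}. Below the speed $\sqrt{|E_0|/\kappa}$ a
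flight can bend more sharply than the boundary and return to the same obstacle after an arbitrarily short time. The number
of contacts in a slot is then unbounded. Uniqueness for data that contain such slow particles, conjectured in \cite{Cas},
remains open.

\end{document}
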